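\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,booktabs}
\usepackage[round]{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{\textsc{Equitable Auctions: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finster, Loiseau, Mauras, Molina and Pradelski rank multi-unit auctions by the gaps between winners' realized surpluses. Their main theorem concerns log-concave signal densities and a common-value proportion $c$. A price with weight $1-c$ on the winner's own bid is more equitable than one with any lower weight, and every positive weight up to $\min\{1,2(1-c)\}$ is more equitable than uniform pricing. We give a short, self-contained proof, based on one change of variable and one elementary lemma. Both claims follow from a single inequality, which is strict for every pair of winners.
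\end{abstract}

\section{Introduction}

Two winners of the same auction receive identical goods, but they rarely gain the same amount. Under a uniform price, the winner with the higher value keeps the whole difference in values. If the price depends partly on the winner's own bid, the seller collects some of that difference. Whether this brings the two surpluses closer is an equilibrium question, because bids change with the pricing rule.

\citet{FLMMP}, henceforth FLMMP, answer this question for auctions in which each winner pays $\delta$ times their own bid plus $1-\delta$ times the highest losing bid. Two things could go wrong as $\delta$ rises. Bidders might shade so much that the gap between two winners' payments shrinks. Or the payment gap might grow so far that it overshoots the gap in values and creates a larger inequality in the other direction.

In this article, we handle both with one formula. For winners with signals $s>t$, the payment gap equals
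\[
\int_0^1 w(q)\,q^{1/\delta-1}\,dq,
\]
where $w$ is positive and \emph{does not depend on $\delta$}. The weight $q^{1/\delta-1}$ increases with $\delta$, so the payment gap does too. The weight integrates to $\delta$, and log-concavity gives $w<s-t$, so the payment gap is less than $\delta(s-t)$. The equity ranking follows from these two facts.

\subsection{Our Contribution}

We reprove Theorem~2 of FLMMP, their main result on equity-optimal pricing, at full strength (Theorem~\ref{thm:main}).\footnote{Numbering refers to the version of September 19, 2026. Their Theorems~3 and~4 construct direct mechanisms by separate envelope arguments, and we do not revisit them.} The only earlier proof we know is theirs. Beyond the derivation of equilibrium, it uses three propositions and six lemmas, together with closure theorems for log-concave functions. Beyond the derivation of equilibrium, ours uses one lemma, proved by elementary calculus. We also derive the equilibrium, so no result of FLMMP is assumed. Table~\ref{tab:comparison} shows what replaces each step.

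\begin{table}[htbp]
\centering\small
\begin{tabular}{p{0.21\textwidth}p{0.38\textwidth}p{0.30\textwidth}}
\toprule
Step & FLMMP & This article\\
\midrule
Payment gaps grow with $\delta$ & Cross-derivative of $\delta\beta^\delta(s)$ and limits as $\delta\to0$ (Lemmas 1, 3) & $q^{1/\delta-1}$ increases with $\delta$\\[3pt]
Payment gaps are bounded & Derivatives of truncated means; log-concavity of the integrals of $F$, $1-F$ and $G^{1/\delta}$ (Lemmas 4--6, Proposition 9) & One slope identity (Lemma~\ref{lem:contraction})\\[3pt]
The two rankings & Two arguments, one through monotone ex post utility, and a boundary case (Lemma 2, Propositions 7, 8) & One strict inequality\\
\bottomrule
\end{tabular}
\caption{The two proofs, in the notation of Section~\ref{sec:model}.}
\label{tab:comparison}
\end{table}

The argument gives slightly more at no extra cost. It ranks any two weights whose sum is at most $2(1-c)$, the ranking is strict for every pair of winners, and it applies to some multimodal densities (Corollary~\ref{cor:bilog}).

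\subsection{Related Literature}

We draw on three strands of work: surplus equity, equilibrium bidding, and shape restrictions on distributions.

The model, the equity order and the theorem are due to FLMMP. We keep their reduction of surplus gaps to payment gaps and their decomposition of interim values into truncated means, which they relate to \citet{GO}. Our bid formula is theirs after a substitution, and our two facts about payment gaps correspond to their derivative estimates. Their supplementary Theorem~D1 compares two mixed auctions under a bound on a weighted sum of bid slopes, and so anticipates our condition on the sum of two weights. What we add is the representation that makes the estimates immediate.

Single-object auctions with a price between the two highest bids were studied by \citet{GvD}. Our uniqueness argument is the usual proof of payment equivalence \citep{Myerson}. Working with quantiles is also standard; for example, \citet{GG} use the linear map from value quantiles to first-price bid quantiles.

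The ingredients of Lemma~\ref{lem:contraction} are classical in reliability theory. Log-concave densities have monotone hazard and reversed hazard rates \citep[see][]{BB}. Order statistics inherit an increasing hazard rate \citep{EP}, and we use the mirror image of this fact. An increasing hazard rate means that residual lifetimes decrease in the dispersive order \citep{PS}, which is closely related to the contraction in our lemma. We prove what we need of these facts directly.

\medskip
Section~\ref{sec:model} sets out the model and the bid formula, and Section~\ref{sec:equity} recalls the equity order. Section~\ref{sec:mixed} states the rankings and Section~\ref{sec:conclusion} concludes. All proofs are in the two appendices.

\section{Market Model and Equilibrium}\label{sec:model}

There are $k$ identical items and $n$ risk-neutral bidders with unit demand, where $2\le k<n$. The private signals $s_1,\dots,s_n$ are independent. Their common distribution $F$ lives on $I=(0,\bar s)$, with $\bar s\le\infty$, and has a finite mean and a density $f>0$ on $I$. We set $f=0$ outside $I$ and write $\bar F=1-F$. Given a common-value proportion $c\in[0,1]$, an item is worth
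\[
v_i=(1-c)s_i+\frac cn\sum_{j=1}^n s_j
\]
to bidder $i$. A winner's surplus $u_i$ is $v_i$ less the payment.

\begin{definition}[Mixed auctions]
Let $\delta\in[0,1]$. The \emph{$\delta$-mixed auction} awards the items to the $k$ highest bidders. A winner who bid $b$ pays $\delta b+(1-\delta)b^*$, where $b^*$ is the highest losing bid. Losers pay nothing.
\end{definition}

Thus $\delta=0$ is uniform pricing and $\delta=1$ is pay-as-bid pricing. Like FLMMP, we consider symmetric equilibria in strictly increasing strategies with a finite limit at $0$. A bidder then wins when their signal exceeds $Y$, the $k$th highest of the other $n-1$ signals. The distribution function and density of $Y$ are
\begin{equation}\label{eq:G}
G=\sum_{j=0}^{k-1}\binom{n-1}{j}F^{n-1-j}\bar F^{\,j},
\qquad
g=\kappa\,F^{n-1-k}\bar F^{\,k-1}f,
\qquad \kappa=k\binom{n-1}{k}.
\end{equation}

\subsection{Conditional Quantiles and Interim Values}

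Each $H\in\{F,\bar F,G\}$ is a continuous, strictly monotone bijection from $I$ to $(0,1)$. For $q\in(0,1)$, define
\begin{equation}\label{eq:T}
T^H_q(s)=H^{-1}\bigl(qH(s)\bigr).
\end{equation}
All three maps are strictly increasing in $s$. The points $T^F_q(s)$ and $T^G_q(s)$ lie below $s$, and $T^{\bar F}_q(s)$ lies above $s$. If $q$ is uniformly distributed, then $T^F_q(s)$ has the law of a signal conditioned to lie below $s$, and $T^{\bar F}_q(s)$ that of a signal conditioned to lie above $s$.

Let $V(y)=\mathbb E[v_i\mid s_i=y,\,Y=y]$. Given $Y=y$, one rival has signal $y$, while $n-k-1$ rivals lie below $y$ and $k-1$ lie above it. Since the joint density is a product, the signals in these two groups follow $F$ conditioned on the respective side of $y$. Hence
\begin{equation}\label{eq:V}
V(y)=(1-c)y+\frac cn\int_0^1\Bigl[2y+(n-k-1)\,T^F_q(y)+(k-1)\,T^{\bar F}_q(y)\Bigr]dq.
\end{equation}
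The coefficients sum to one, so \emph{$V$ is an average of the identity and the maps $T^F_q$ and $T^{\bar F}_q$}. In particular, $V$ is positive and strictly increasing. It is continuous because the truncated means of $F$ are. By independence,
\begin{equation}\label{eq:affine}
\mathbb E[v_i\mid s_i=x,\,Y=y]=V(y)+a(x-y),\qquad a=1-c+\frac cn>0.
\end{equation}

\subsection{Equilibrium Bidding}

We write the equilibrium of FLMMP so that $\delta$ and the signal enter separate factors of the integrand.

\begin{proposition}\label{prop:bid}[Proof in Appendix~\ref{app:model}]
The $\delta$-mixed auction has exactly one symmetric, strictly increasing equilibrium $\beta^\delta$. It is given by $\beta^0=V$ and, for $\delta\in(0,1]$, by
\begin{equation}\label{eq:bid}
\delta\beta^\delta(s)=\int_0^1 V\bigl(T^G_q(s)\bigr)\,q^{1/\delta-1}\,dq.
\end{equation}
\end{proposition}

The point $T^G_q(s)$ is the $q$-quantile of the competing signal $Y$, given that signal $s$ wins. Every auction with $\delta>0$ averages $V$ over these same quantiles, and the pricing rule changes only the weights.

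\section{Surplus Equity}\label{sec:equity}

All mixed auctions select the same winners in equilibrium, so they can be compared at each signal profile.

\begin{definition}[Dominance in pairwise differences; FLMMP]
Auction $A$ \emph{dominates} auction $B$ if, almost surely, $|u^A_i-u^A_j|\le|u^B_i-u^B_j|$ for all winners $i$ and $j$, and with positive probability one of these inequalities is strict.
\end{definition}

Take two winners with signals $s>t$. The highest losing bid cancels from the difference in their payments, and the common component cancels from the difference in their values. Their \emph{payment gap} $R$ and \emph{surplus gap} $D$ are therefore
\begin{equation}\label{eq:gaps}
R(\delta)=\delta\beta^\delta(s)-\delta\beta^\delta(t),
\qquad
D(\delta)=(1-c)(s-t)-R(\delta).
\end{equation}
We have $R(0)=0$. For $\delta>0$, formula \eqref{eq:bid} gives
\begin{equation}\label{eq:R}
R(\delta)=\int_0^1 w(q)\,q^{1/\delta-1}\,dq,
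\qquad
w(q)=V\bigl(T^G_q(s)\bigr)-V\bigl(T^G_q(t)\bigr)>0.
\end{equation}

\section{Ranking Mixed Auctions}\label{sec:mixed}

\subsection{Uniform Pricing}

With no further assumption on $f$, formula \eqref{eq:R} recovers Theorem~1 of FLMMP. This result is not needed for the main theorem.

\begin{proposition}\label{prop:uniform}[Proof in Appendix~\ref{app:uniform}]
Uniform pricing dominates all other mixed auctions exactly when $c=1$.
\end{proposition}

\subsection{Equitable Pricing under Log-Concavity}

The density $f$ is \emph{log-concave} if $\log f$ is concave on $I$. Parts (i) and (ii) below make up Theorem~2 of FLMMP.

\begin{theorem}\label{thm:main}[Proof in Appendix~\ref{app:main}]
Let $f$ be log-concave, and let $0\le\delta'<\delta\le1$ satisfy $\delta+\delta'\le2(1-c)$. Then, for all signals $s>t$ in $I$,
\[
|D(\delta)|<D(\delta').
\]
Hence the $\delta$-mixed auction dominates the $\delta'$-mixed auction. In particular:
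\begin{enumerate}
\item[(i)] the auction with $\delta=1-c$ dominates each mixed auction with a lower weight;
\item[(ii)] each auction with $0<\delta\le\min\{1,2(1-c)\}$ dominates uniform pricing.
\end{enumerate}
\end{theorem}

To see why the sum of the weights matters, note that a payment gap of $(1-c)(s-t)$ would equalize the two surpluses. The larger of two payment gaps is the closer one to this target precisely when their average lies below it. The bound $R(\delta)<\delta(s-t)$ ensures this whenever the two weights average at most $1-c$.

Setting $\delta=1$, we see that pay-as-bid pricing dominates all other mixed auctions if $c=0$, and dominates uniform pricing if $c\le\frac12$. This is Corollary~1 of FLMMP.

\subsection{Beyond Log-Concave Densities}

The proof uses log-concavity only to show that $f$ is continuous on $I$, that $F/f$ is non-decreasing, and that $\bar F/f$ is non-increasing. \citet[Theorem~1]{DKW} show that these three properties hold for $f=F'$ whenever $\log F$ and $\log\bar F$ are concave. They also show that such a density can have any number of modes. The same proof thus gives the following.

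\begin{corollary}\label{cor:bilog}
Theorem~\ref{thm:main} remains true if log-concavity of $f$ is replaced by log-concavity of $F$ and $\bar F$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

The equity ranking of mixed auctions has two separate sources. For every signal distribution, more weight on a winner's own bid widens payment gaps. Under log-concavity, conditional quantiles move no faster than the signal on which they are conditioned, which limits the overshoot. Formula \eqref{eq:R} places these effects in different factors, so that neither requires differentiating the bid.

\appendix

\section{Proofs for Section~\ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Proposition~\ref{prop:bid}]
Let the rivals use a strictly increasing strategy $\beta$. By \eqref{eq:affine}, a bidder with signal $x$ who bids $\beta(z)$ expects
\[
U(x,z)=a\int_0^z(x-y)g(y)\,dy+K(z),
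\]
where
\[
K(z)=\int_0^z\bigl[V(y)-\delta\beta(z)-(1-\delta)\beta(y)\bigr]g(y)\,dy.
\]
Since $V$ and $\beta$ are bounded near $0$, we have $K(0+)=0$.

Suppose that $\beta$ is an equilibrium. For $z<x$, the inequalities $U(x,x)\ge U(x,z)$ and $U(z,z)\ge U(z,x)$ give
\[
|K(x)-K(z)|\le a(x-z)\bigl(G(x)-G(z)\bigr).
\]
As $G$ is continuous, $K'=0$ everywhere, and so $K\equiv0$.

If $\delta=0$, then $K\equiv0$ means that $\beta=V$ almost everywhere. Equality then holds everywhere, because $\beta$ is monotone and $V$ is continuous. If $\delta>0$, then $K\equiv0$ expresses $\delta\beta G$ as an indefinite integral, so $\beta$ is locally absolutely continuous. For such a strategy, $K\equiv0$ is equivalent to $\delta\beta'G+\beta g=Vg$ almost everywhere. Multiplying by $G^{1/\delta-1}$ and integrating from $0$ gives the equivalent condition
\[
\delta\beta(s)\,G(s)^{1/\delta}=\int_0^s V(y)\,G(y)^{1/\delta-1}g(y)\,dy.
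\]
The substitution $q=G(y)/G(s)$ turns this into \eqref{eq:bid}.

Conversely, $\beta^\delta$ is positive, continuous and strictly increasing, and the equivalences above show that it has $K\equiv0$. Thus $U(x,z)=a\int_0^z(x-y)g(y)\,dy$ is largest at $z=x$, where it is non-negative. A bid below the interval $\beta^\delta(I)$ loses and earns zero. A bid above it always wins and earns at most $\lim_{z\uparrow\bar s}U(x,z)$. No deviation is profitable.
\end{proof}

\section{Proofs for Section~\ref{sec:mixed}}

\subsection{Proof of Proposition~\ref{prop:uniform}}\label{app:uniform}

If $c=1$, then $D(0)=0$, whereas $|D(\delta)|=R(\delta)>0$ for all $\delta>0$. If $c<1$, let $s>t$ be the two highest signals. Since $0<w<V(s)$, formula \eqref{eq:R} gives $0<R(\delta)<\delta V(s)$. For small $\delta>0$, the event $\delta V(s)<(1-c)(s-t)$ has positive probability. On this event $0<D(\delta)<D(0)$, so uniform pricing does not dominate the $\delta$-mixed auction. \qed

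\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{lemma}\label{lem:contraction}
Let $f$ be log-concave and $q\in(0,1)$. Then the derivatives of $T^F_q$ and $T^{\bar F}_q$ lie in $(0,1]$, and the derivative of $T^G_q$ lies in $(0,1)$.
\end{lemma}

\begin{proof}
The concave function $\log f$ is continuous on $I$, so each $H\in\{F,\bar F,G\}$ has a continuous, non-zero derivative there. Put $\rho_H=H/|H'|$. Differentiating $\log H(T^H_q(s))=\log q+\log H(s)$ gives
\begin{equation}\label{eq:slope}
(T^H_q)'(s)=\frac{\rho_H\bigl(T^H_q(s)\bigr)}{\rho_H(s)}.
\end{equation}
Now
\[
\rho_F(s)=\int_0^\infty\frac{f(s-x)}{f(s)}\,dx,
\qquad
\rho_{\bar F}(s)=\int_0^\infty\frac{f(s+x)}{f(s)}\,dx.
\]
By concavity of $\log f$, the first integrand is non-decreasing in $s$ and the second is non-increasing. So $\rho_F$ is non-decreasing and $\rho_{\bar F}$ is non-increasing. By \eqref{eq:G},
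\[
\rho_G=\frac{\rho_F}{\kappa}\sum_{j=0}^{k-1}\binom{n-1}{j}\bigl(F/\bar F\bigr)^{k-1-j},
\]
which is strictly increasing because $k\ge2$. Since $T^F_q(s)$ and $T^G_q(s)$ lie below $s$ and $T^{\bar F}_q(s)$ lies above $s$, all three claims follow from \eqref{eq:slope}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $s>t$ in $I$. By \eqref{eq:V} and Lemma~\ref{lem:contraction}, $V$ is an average of $1$-Lipschitz maps, so it is $1$-Lipschitz. Using the lemma for $G$, we obtain
\[
0<w(q)\le T^G_q(s)-T^G_q(t)<s-t.
\]
The weight $q^{1/\delta-1}$ in \eqref{eq:R} is positive, is strictly increasing in $\delta$, and has integral $\delta$. Together with $R(0)=0$, this gives
\[
R(\delta')<R(\delta)
\qquad\text{and}\qquad
R(\delta)+R(\delta')<(\delta+\delta')(s-t)\le2(1-c)(s-t).
\]
By \eqref{eq:gaps}, the first inequality says that $D(\delta)<D(\delta')$, and the second that $-D(\delta)<D(\delta')$. Hence $|D(\delta)|<D(\delta')$.

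There are at least two winners and their signals are almost surely distinct, so dominance follows. Part (i) is the case $\delta=1-c$, and part (ii) is the case $\delta'=0$.
\end{proof}

\end{document}
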